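\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,booktabs,hyperref}

\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\Symp}{Symp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Quadratic forms and circle actions on rational surfaces]
{Quadratic forms, circle actions and the fundamental group of
$\Symp(\CP^2\#\,n\overline{\CP}{}^2,\omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the fundamental group of $\Symp(\CP^2\#\,n\overline{\CP}{}^2,\om)$ for every $n\geq1$ and every form with $c_1\cdot[\om]>0$ that is not of type $\mathbb E$. It is the group of integral quadratic forms on the lattice $c_1^\perp$ that vanish on the classes of Lagrangian spheres. For $n=5$ we then determine, for every symplectic form, the quotient of this group by the subgroup generated by Hamiltonian circle actions. Anjos, Barata, Pinsonnault and Reis had found the rank of the quotient along one edge of the symplectic cone. We prove their conjecture on integral generation and extend their theorem to any number of blow-ups. We also show that every finite cyclic group occurs as such a quotient for some $n$.
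\end{abstract}

\subjclass[2020]{Primary 53D35; Secondary 57R17, 57S05}
\keywords{symplectomorphism group, fundamental group, rational surface, Hamiltonian circle action}
\maketitle

\section{Introduction}

The most explicit loops of symplectomorphisms of a closed simply connected symplectic manifold $(M,\om)$ are its Hamiltonian circle actions. To measure how much of the fundamental group they account for, set
\[
\Gamma(\om)=\pi_1(\Symp(M,\om))\,/\,\langle\text{classes of Hamiltonian circle actions}\rangle .
\]
The analogous quotient for a compact Lie group is zero. K\k{e}dra \cite{Ke} found nonzero examples among blow-ups of surfaces that are not rational or ruled. We are concerned with the rational surfaces $\X_n=\CP^2\#\,n\overline{\CP}{}^2$.

\begin{question}\label{question}
Given a symplectic form $\om$ on $\X_n$, what are the groups $\pi_1(\Symp(\X_n,\om))$ and $\Gamma(\om)$?
\end{question}

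For $n\leq4$ the fundamental group is known and $\Gamma(\om)=0$; see \cite{AM,Pi1,AP,AE,Ev,LiLi}. For $n=5$, J.~Li, T.-J.~Li and W.~Wu \cite{LLW1} computed the rank of the fundamental group. Write $M^k_{\mu,c}$ for the blow-up of $(S^2\times S^2,\mu\sigma\oplus\sigma)$ at $k$ balls of capacity $c$, where $\sigma$ has area $1$ and $\mu\geq 1$. It is diffeomorphic to $\X_{k+1}$. Our starting point is the following result of Anjos, Barata, Pinsonnault and Reis.

\begin{theorem}[\cite{ABPR}]\label{source}
For $M^4_{\mu,1/2}$, the group $\Gamma(\om)$ has rank $1$ if $1<\mu\leq\frac32$, and is finite if $\mu>\frac32$.
\end{theorem}

They conjectured that $\Gamma(\om)=0$ in the second case. They also pointed out another edge of the symplectic cone of $\X_5$ along which there are no circle actions, asked what happens on the rest of the cone, and expected that $\Gamma(\om)\neq0$ near the monotone class, even for generic forms.

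For $n>5$ less is known. There are estimates for the rank of $\pi_1$ under blow-up \cite{Mc3,LLW1}, and $\pi_1$ is constant on the faces of the reduced cone when $n\leq9$ \cite{ALLP}. The symplectic Torelli groups are studied in \cite{LLW2}. Recently Anjos, K\k{e}dra and Pinsonnault \cite{AKP} described the homotopy type of the symplectomorphism group for equal blow-ups of $\CP^2$ of capacity less than $1/n$.

Let $L,V_1,\dots,V_n$ be the standard basis of $H_2(\X_n;\Z)$. We identify homology with cohomology and put $c_1=3L-\sum V_i$.

\begin{definition}
A class $u=(\nu;\delta_1,\dots,\delta_n)=\nu L-\sum\delta_iV_i$ is \textbf{reduced} if
\[
\delta_1\geq\dots\geq\delta_n>0\quad\text{and}\quad\nu\geq\delta_1+\delta_2+\delta_3,
\]
where for $n\leq2$ the last condition is replaced by $\nu>\sum\delta_i$. It is \textbf{positive} if $c_1\cdot u>0$. A reduced class is of \textbf{type $\mathbb E$} if $n\geq6$ and $\delta_1=\dots=\delta_6=\nu/3$. We use the same words for symplectic forms in these classes.
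\end{definition}

Every symplectic form is diffeomorphic to a reduced one, and positivity is automatic for $n\leq9$.

A loop $\gamma$ in $\Symp(\X_n,\om)$ defines a fibration $P\to S^2$ with fibre $\X_n$. Let $c_1^v$ be the first Chern class of its vertical tangent bundle. For $A$ in the lattice $c_1^\perp\subset H_2(\X_n;\Z)$, choose an extension $\tilde A\in H^2(P)$ and put
\begin{equation}\label{defq}
q_\gamma(A)=-\frac12\int_Pc_1^v\,\tilde A^2 .
\end{equation}
Our first result says that this quadratic form is a complete invariant, and identifies the forms that occur.

\begin{theorem}\label{mainA}
Let $n\geq1$ and let $\om$ be a positive reduced form on $\X_n$ that is not of type $\mathbb E$. Then $\gamma\mapsto q_\gamma$ is an isomorphism from $\pi_1(\Symp(\X_n,\om))$ onto the group of quadratic forms $c_1^\perp\to\Z$ that vanish on the classes of all Lagrangian spheres.
\end{theorem}

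In particular the fundamental group is free abelian, of rank $n(n+1)/2$ for generic positive $\om$, and symplectomorphisms that are trivial on homology act trivially on it.

The form $q_\gamma$ of a circle action can be read from its weights. This leads to a complete answer to Question~\ref{question} for $n=5$.

\begin{theorem}\label{mainB}
Let $\om$ be any reduced form on $\X_5$. Then $\Gamma(\om)=0$, except in the following cases. In rows (1)--(6) we normalize $\nu=1$, and rows (7)--(9) are understood up to scaling.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clc}
\toprule
&symplectic class&$\Gamma(\om)$\\
\midrule
(1)&$\frac15\leq\delta_1=\dots=\delta_5<\frac14$&$\Z/2$\\
(2)&$\frac14\leq\delta_1=\dots=\delta_5<\frac13$&$\Z^5$\\
(3)&$\frac13=\delta_1=\dots=\delta_4>\delta_5$&$\Z^5$\\
(4)&$\frac13>\delta_1=\dots=\delta_4>\delta_5$ and $3\delta_1+\delta_5\geq1$&$\Z$\\
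(5)&$\delta_1>\delta_2=\dots=\delta_5$ and $\delta_1+2\delta_2<1\leq\delta_1+3\delta_2$&$\Z$\\
(6)&$\delta_1>\delta_2=\delta_3=\delta_4>\delta_5$ and $\delta_1+2\delta_2=1$&$\Z$\\
(7)&$M^4_{\mu,c}$ with $\frac13\leq c<\frac12$ and $\mu\leq3c$&$\Z^2$\\
(8)&$M^4_{\mu,c}$ with $\frac13\leq c<\frac12$ and $\mu>3c$&$\Z$\\
(9)&$M^4_{\mu,1/2}$ with $1<\mu\leq\frac32$&$\Z$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

This contains Theorem~\ref{source} and proves the conjecture of \cite{ABPR}. The exceptions form a set of codimension three, so the expectation about generic forms near the monotone class does not hold. The manifolds in rows (7) and (8) are toric. Hence circle actions need not generate the fundamental group even for toric surfaces, a question raised in \cite{JW}.

Theorem~\ref{source} also extends to any number of blow-ups, and the outcome depends on the parity of that number.

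\begin{theorem}\label{mainC}
Let $k\geq3$ and $\mu>\max(1,\frac k4-1)$. Then $\pi_1(\Symp(M^k_{\mu,1/2}))\cong\Z^{k+1}$, and
\[
\Gamma(\om)\cong
\begin{cases}
\Z^{k+1}&\text{if }\mu\leq\frac12\lceil\frac k2\rceil,\\
\Z&\text{if $k$ is even and }\frac k4<\mu\leq\frac k4+\frac12,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Finally, row (1) shows that generation over $\Q$ does not imply generation over $\Z$. The index can be arbitrary.

\begin{theorem}\label{mainD}
Let $\om$ be a reduced form on $\X_n$ with $\nu=1$.
\begin{itemize}
\item[(a)] If $\sum\delta_i<1$, then $\Gamma(\om)=0$.
\item[(b)] Let $n\geq4$ and $\delta_1=\dots=\delta_n=\delta<\min(\frac13,\frac3n)$. Then $\Gamma(\om)\cong\Z/(n-3)$ if $\frac1n\leq\delta<\frac1{n-1}$, and $\Gamma(\om)\cong\Z^n$ if $\delta\geq\frac1{n-1}$.
\end{itemize}
\end{theorem}

\begin{remark}
Several ideas in the proofs come from earlier work. McDuff \cite{Mc3}, building on Lalonde--Pinsonnault \cite{LP} and on work of K\k{e}dra, studied loops on a blow-up by blowing fibrations up and down along sections, and detected them by cup products. This method is also used in \cite[Section 5]{LLW1}. The comparison of different symplectic classes by inflation is due to McDuff \cite{Mc2}. We follow \cite{LLW2} in applying it to positive classes while ignoring almost complex structures of codimension at least four. The threshold $1/(n-1)$ for the existence of circle actions on equal blow-ups goes back to \cite{KK1,Pi2}.
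\end{remark}

\emph{Organization of the paper.} Section~\ref{background} collects the known results that we use. In Section~\ref{forms} we put coordinates on the group of quadratic forms and compute first examples. Theorem~\ref{mainA} is proved in Section~\ref{group}, and the three theorems on circle actions in Section~\ref{generators}. Section~\ref{further} lists what remains open. The appendix contains the proof of an inflation statement for families.

\section{Background}\label{background}

\subsection{Symplectic classes and roots}
The \emph{simple roots} are $\alpha_i=V_i-V_{i+1}$ for $1\leq i<n$ and, if $n\geq3$, $\alpha_0=L-V_1-V_2-V_3$. The reflections in them generate a Coxeter group $W$ that fixes $c_1$. A \emph{root} is the image of a simple root under $W$. Up to sign, each root is a nonnegative combination of simple roots, with connected support in the Dynkin diagram. Reduced classes are nonnegative on the simple roots.

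Let $\Cc_n$ be the set of classes of symplectic forms with first Chern class $c_1$. The classes of symplectic $(-1)$-spheres for such forms are called \emph{exceptional}.

\begin{theorem}[\cite{Mc1,LL,LW,KK2}]\label{cone}\
\begin{itemize}
\item[(a)] Cohomologous symplectic forms on $\X_n$ are related by a diffeomorphism that acts trivially on homology.
\item[(b)] The set $\Cc_n$ is an open $W$-invariant cone that contains the reduced classes of positive square. Its elements are positive on all exceptional classes. The elements of $W$ are induced by diffeomorphisms and permute the exceptional classes.
\item[(c)] For a form with first Chern class $c_1$, the class of a symplectic $(-2)$-sphere is a root, and the classes of Lagrangian spheres are exactly the roots of area zero.
\end{itemize}
\end{theorem}

\begin{lemma}\label{null}
If $u$ is reduced and not of type $\mathbb E$, then every root $A$ with $u\cdot A=0$ is, up to sign, of the form $V_i-V_j$ or $L-V_i-V_j-V_k$.
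\end{lemma}

\begin{proof}
The support of $A$ consists of simple roots of area zero, so it does not contain all of $\alpha_0,\dots,\alpha_5$. Being connected, it omits $\alpha_0$, or omits $\alpha_1$, or lies in $\{\alpha_0,\dots,\alpha_4\}$. The roots of these three subsystems, of types $A_{n-1}$, $D_{n-1}$ and $D_5$, have the stated form.
\end{proof}

\subsection{Holomorphic spheres and inflation}
Let $\Ss$ be the union of the $W$-orbits of $L$ and $L-V_1$. These classes lie in the closure of $\Cc_n$, so they are nonnegative on exceptional classes. They also have nonzero Gromov--Witten invariants of genus zero.

\begin{theorem}\label{curves}
Let $\om$ be a reduced form on $\X_n$ and let $J$ be compatible with $\om$.
\begin{itemize}
\item[(a)] \textup{(\cite[Lemma 2.2]{Pi1}, \cite[Lemma 1.2]{Pi2}, \cite{AM})} If $n\geq2$, every $V_j$ with $\delta_j=\delta_n$ is represented by an embedded $J$-sphere. So is $L-V_1-V_2$, provided that $n=2$ or that its area is $\delta_n$. If $n=1$, the $J$-spheres in the class $L-V_1$ are the fibres of a smooth fibration.
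\item[(b)] \textup{(\cite[Proposition 4.5]{LZ})} A class in $\Ss$ that is nonnegative on all $J$-curves is represented by an embedded $J$-sphere.
\item[(c)] \textup{(\cite[Lemma 1.2]{ALLP})} Let $Z$ be an embedded $J$-curve and let $t\geq0$. If $Z^2<0$, assume that $t<\om(Z)/|Z^2|$. Then $[\om]+tZ$ contains a symplectic form compatible with $J$.
\end{itemize}
\end{theorem}

For $n\geq3$ the classes in (a) are exceptional classes of minimal area \cite{KK2}. The spheres in (a) are automatically regular, so they vary smoothly with $J$.

Our bundles will have base $S^2$ or $D^3$, with the homology of the fibres identified with $H_2(\X_n)$. By Moser's theorem, a smooth family of symplectic forms in a fixed class on the fibres makes such a bundle a symplectic fibration, and homotopic families give isomorphic fibrations. The proof of the next statement is deferred to Appendix~\ref{appendix}.

\begin{proposition}\label{taming}
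Let $n\geq2$ and let $u,u'\in\Cc_n$ be reduced, with $u$ positive. Let $P\to T$ be an $\X_n$-bundle over $T=S^2$ or $D^3$, with fibrewise symplectic forms in the class $u'$ and compatible almost complex structures $J_t$. Assume that no root $A$ with $u\cdot A=0$ is represented by a stable $J_t$-curve of genus zero. Then there is a family $J'_t$, arbitrarily $C^\infty$-close to $J_t$, that is tamed by a smooth family of symplectic forms in the class $u$.
\end{proposition}

\subsection{Circle actions and complex surfaces}\label{kahler}
Let $S$ be obtained from $\CP^2$, or from a Hirzebruch surface $\F_d$ with $d$ odd, by successively blowing up fixed points $p_j$ of a $\C^*$-action. Identify $S$ with $\X_n$ so that $V_j$ is the total transform of the exceptional curve over $p_j$. In the case of $\F_d$ the points are $p_2,\dots,p_n$ and the fibre class is $L-V_1$.

By the Nakai--Moishezon criterion for real classes \cite{CP} and the Hodge index theorem, a class $u\in\Cc_n$ is K\"ahler on $S$ if and only if it is positive on the irreducible curves of negative square. These curves are invariant. If the criterion holds, averaging a K\"ahler form and applying Theorem~\ref{cone}(a) gives a Hamiltonian circle action for any form in the class $u$.

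Conversely, every Hamiltonian circle action for a reduced form arises in this way from some $\F_d$. Indeed, it preserves a compatible complex structure \cite[Theorem 7.1]{Ka}. By Theorem~\ref{curves}(a) we can contract $V_n$ equivariantly. The class $(\nu;\delta_1,\dots,\delta_{n-1})$ is reduced, and it is K\"ahler on the contraction by the same criterion. So we can continue down to $n=1$.

We will often use the following remark.
\begin{equation}\label{fibre}
\parbox{0.85\textwidth}{If disjoint $(-1)$-curves lie in one fibre of a ruling, then their total area is strictly less than the area of the fibre.}
\end{equation}

\section{The quadratic form of a loop}\label{forms}

\subsection{Coordinates}
Let $P\to S^2$ be a symplectic fibration with fibre $\X_n$, and let $f\in H^2(P)$ be dual to a fibre. The restriction $H^2(P)\to H^2(\X_n)$ is onto, with kernel generated by $f$. Put
\[
\beta(a,b)=\int_Pc_1^v\,a\,b .
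\]
Since $\beta(f,a)=c_1\cdot a|_{\X_n}$, formula \eqref{defq} does not depend on the extension $\tilde A$. The fibre integral of $c_1^v\tilde A^2$ is defined in the same way over $S^2\vee S^2$, and its naturality under the pinch map shows that $\gamma\mapsto q_\gamma$ is a homomorphism.

Call $P$ a \emph{tower} if it is obtained from a projective bundle $P_0\to S^2$ with fibre $\CP^2$ by successive blow-ups along sections $\sigma_1,\dots,\sigma_n$. Recall that $\Symp(\CP^2)\simeq PU(3)$ \cite{Gr}, and that $U(2)\to\Symp(\X_1)$ is an isomorphism on $\pi_1$ \cite{AM}. So every symplectic fibration with $n\leq1$ is a tower. The same then holds for every reduced form on $\X_n$, because the spheres in the class $V_n$ can be blown down fibrewise \cite{LP,Mc3}.

On a tower, let $\ell$ be the pull-back of $\frac13c_1^v(P_0)$, and let $v_j$ be the pull-back of the class of the $j$-th exceptional divisor. These classes extend $L$ and $V_j$, and $c_1^v=3\ell-\sum v_j$. Set
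\[
x_j=\ell(\sigma_j),\qquad y_{ij}=y_{ji}=v_i(\sigma_j)\quad(i<j).
\]
Two sections of $P_0$ differ by a class in $H_2(\CP^2)$. Therefore
\begin{equation}\label{lattice}
3x_i\in\Z,\qquad x_i-x_j\in\Z,\qquad y_{ij}\in\Z .
\end{equation}
The residue of $x_1$ modulo $\Z$ distinguishes the three possible bundles $P_0$.

\begin{lemma}\label{coordinates}
On a tower, $\beta(\ell,\ell)=\beta(v_j,v_j)=0$, $\beta(\ell,v_j)=x_j$ and $\beta(v_i,v_j)=y_{ij}$ for $i\neq j$. Hence
\begin{equation}\label{formula}
q_\gamma\Big(a_0L-\sum a_iV_i\Big)=a_0\sum a_ix_i-\sum_{i<j}a_ia_jy_{ij}
\qquad\text{whenever }\ 3a_0=\sum_{i\geq1} a_i .
\end{equation}
This formula identifies the lattice $\Lambda_n$ of vectors $(x,y)$ satisfying \eqref{lattice} with the group of all quadratic forms $c_1^\perp\to\Z$.
\end{lemma}

\begin{proof}
On $P_0$ we have $c_1^v=3\xi+df$ and $\xi^3+df\xi^2=0$, where $\xi$ is the hyperplane class and $d\in\Z$. So $(c_1^v)^3=0$. Now blow up a section $\sigma$, with exceptional divisor $v$. For pulled-back classes $a,b$ we have $abv=0$ and $av^2=-a(\sigma)$, while $v^3=-c_1^v(\sigma)$. The class $c_1^v$ is replaced by $c_1^v-v$. Thus $\beta(a,b)$ is unchanged, $\beta(a,v)=a(\sigma)$ and $\beta(v,v)=0$. This proves \eqref{formula}.

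The numbers $a_1,\dots,a_n$ are coordinates on $c_1^\perp\otimes\Q$, and the coefficient of $a_i^2$ in \eqref{formula} is $x_i/3$. So every rational quadratic form $q$ has a unique expression \eqref{formula}. If \eqref{lattice} holds, then $q\equiv3a_0^2x_1\equiv0$ modulo $\Z$. Conversely, if $q$ is integral, then $y_{ij}=q(V_i-V_j)\in\Z$. Taking $a_0=1$, we find that $\sum a_ix_i\in\Z$ whenever $\sum a_i=3$, which gives \eqref{lattice}.
\end{proof}

We write $\Lambda(u)\subset\Lambda_n$ for the subgroup of forms that vanish on the roots of $u$-area zero.

Let $P_1$ be the first stage of a tower. A fibrewise ruling maps $P_1$ onto an $S^2$-bundle $R\to S^2$. Let $g$ be the pull-back of $\frac12c_1^v(R)$. It extends $L-V_1$ and satisfies $g^2=0$. Solving $\beta(g,g)=0$ gives $g=\ell-v_1+\frac12x_1f$. For $j\geq2$ put $b_j=g(\sigma_j)$. This is half the self-intersection of the image of $\sigma_j$ in $R$, and by \eqref{formula}
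\begin{equation}\label{base}
b_j=x_j-y_{1j}+\tfrac12x_1,\qquad q_\gamma(L-V_1-V_i-V_j)+y_{ij}=b_i+b_j .
\end{equation}

\subsection{Homotheties}\label{homothety}
For a circle action we have $P=S^3\times_{S^1}\X_n$. A fixed point defines a section, on which the degree of an equivariant line bundle is its weight at that point. (The opposite orientation convention changes all signs and does not affect our results.) So for an equivariant blow-up of $\CP^2$, the number $3x_j$ is the sum of the weights of $T\CP^2$ at the image of $p_j$. The number $y_{ij}$ is the weight at $p_j$ of the line bundle of the $i$-th total exceptional divisor.

Consider the action on $\CP^2$ that fixes a point $o$, with weights $(1,1)$, and a line, with weights $(0,-1)$. Let $I\subset\{1,\dots,n\}$ have at most two elements. If $I=\{i\}$, take $p_i=o$. If $I=\{i,j\}$ with $i<j$, take $p_i=o$ and take $p_j$ on the exceptional curve over $o$. Put all other points on the fixed line, in general position. The resulting vector $h_I\in\Lambda_n$ is given by
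\[
x_l=\begin{cases}\phantom{-}2/3&l\in I,\\-1/3&l\notin I,\end{cases}
\qquad
y_{lm}=\begin{cases}1&\{l,m\}=I,\\0&\text{otherwise.}\end{cases}
\]
The vectors $h_\emptyset$, $h_i$, $h_{ij}$ generate $\Lambda_n$. The invariant curves that are not fixed are exceptional or have nonnegative square. By Section~\ref{kahler}, the action $h_I$ therefore exists in the class $u$ exactly when
\begin{equation}\label{exists}
\nu>\sum_{l\notin I}\delta_l\qquad\text{and, if }I=\{i,j\},\quad\delta_i>\delta_j .
\end{equation}

\section{The fundamental group of \texorpdfstring{$\Symp(\X_n,\om)$}{Symp}}\label{group}

In this section we prove Theorem~\ref{mainA}. Let $u=[\om]$. By Theorem~\ref{cone}(c) and Lemma~\ref{coordinates}, we must show that $\gamma\mapsto q_\gamma$ is an isomorphism onto $\Lambda(u)$. We use induction on $n$.

\subsection{Initial cases}
If $n=1$, the generator of $\pi_1(U(2))$ has $x_1=\pm\frac13$, which generates $\Lambda_1$.

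Suppose that $u$ is proportional to $c_1$ and $n=3,4,5$. Evans \cite{Ev} showed that the fundamental group is $\Z^2$, $0$, $0$, respectively. Here $\Lambda(u)$ is defined by $y=0$ and $x_i+x_j+x_k=0$ for all distinct $i,j,k$. It is zero if $n=4,5$. If $n=3$, it is a primitive sublattice of $\Lambda_3$ of rank two, generated by the actions $h_1,h_2,h_3$. The image of $\Z^2$ contains this sublattice, so it equals it, and the map is injective.

\subsection{Blowing up in families}
From now on we exclude these cases. Define $m\geq0$ by $\delta_m>\delta_{m+1}=\dots=\delta_n$, with $m=0$ if all the $\delta_i$ are equal. Put $r=n-m$ and
\[
\bar u=(\nu;\delta_1,\dots,\delta_m),\qquad u_s=(\nu;\delta_1,\dots,\delta_m,s,\dots,s)\quad(0<s<\delta_n).
\]
These classes are reduced, and the induction hypothesis applies to $\bar u$ if $m\geq1$.

Call a root $A$ \emph{critical} if $u\cdot A=0<u_s\cdot A$. By Lemma~\ref{null}, such a root is $L-V_i-V_j-V_k$ with $i<j<k$ and $k>m$. Moreover $(\delta_i,\delta_j,\delta_k)=(\delta_1,\delta_2,\delta_3)$, with sum $\nu$. Hence $m\leq2$, and $m=0$ has been excluded. We distinguish three cases. In each of them we attach a space $Z(\bar J)\subset(\X_m)^r$ to any compatible almost complex structure $\bar J$ on $\X_m$, using Theorem~\ref{curves}(a).
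\begin{itemize}
\item[I.] There are no critical roots. Then $Z(\bar J)$ consists of all $r$-tuples of distinct points.
\item[II.] $m=2$, and the critical roots are the $L-V_1-V_2-V_j$ with $j>2$. Then $Z(\bar J)$ consists of the tuples of distinct points outside the $\bar J$-sphere $\Sigma$ in the class $L-V_1-V_2$.
\item[III.] $m=1$, $r\geq2$, and the critical roots are the $L-V_1-V_i-V_j$ with $1<i<j$. Then $Z(\bar J)$ consists of the tuples of points on distinct fibres of the $\bar J$-ruling.
\end{itemize}
Up to sign, the roots of $u$-area zero are the roots of $\X_m$ of $\bar u$-area zero, the $V_i-V_j$ with $m<i<j$, and the critical roots.

\begin{lemma}\label{conf}
The map $\pi_2(Z(\bar J))\to H_2((\X_m)^r)$ is injective. For a smooth family $\bar J_t$ over a compact base, the spaces $Z(\bar J_t)$ form a locally trivial bundle. A section of this bundle remains a section after a $C^0$-small change of the family.
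\end{lemma}

\begin{proof}
The diagonals have codimension four, so removing them does not change $\pi_2$. This proves the first claim in Case~I. It also proves it in Case~II, since $\X_2\setminus\Sigma$ is $S^2\times S^2$ minus a point.

In Case~III, the space $Z(\bar J)$ is the restriction of the bundle $(\X_1)^r\to(S^2)^r$ to the configuration space of $r$ points in $S^2$. The $\pi_2$ of this configuration space injects into $\pi_2((S^2)^r)$: it vanishes for $r\geq3$, and for $r=2$ the space retracts onto the antidiagonal. The $\pi_2$ of the fibre injects into $H_2((\X_1)^r)$. The first claim follows from the homotopy sequence.

Local triviality holds because $\Sigma$ and the ruling vary smoothly. The last claim follows from Gromov compactness for $C^0$-convergent structures \cite{IS}. Indeed, by positivity of intersections, the only stable curve in the class of $\Sigma$ is $\Sigma$, and the only stable curves in the fibre class of $\X_1$ are the fibres.
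\end{proof}

\begin{lemma}\label{blowup}
Let $Q\to T$ be a symplectic fibration with fibre $(\X_m,\bar u)$, where $T=S^2$ or $D^3$. Let $\bar J_t$ be a compatible family and let $\sigma(t)\in Z(\bar J_t)$ be a smooth section. Assume that over $\partial T$ the structures $\bar J_t$ are standard in a family of Darboux balls centred at the points of $\sigma(t)$. Then $\bar J_t$ can be changed, relative to $\partial T$, so that the fibrewise complex blow-up along $\sigma$ is defined and satisfies the hypotheses of Proposition~\ref{taming}, with $u'=u_s$ for small $s$.
\end{lemma}

\begin{proof}
The space of germs of Darboux charts with a given derivative is contractible. So we can choose small Darboux balls centred at the points of $\sigma(t)$, parametrized up to $U(2)$, in which $\bar J_t$ is standard at the centre, and which restrict the given balls over $\partial T$. Interpolating in still smaller balls, we make $\bar J_t$ standard near the centres. The change is $C^0$-small, and trivial over $\partial T$. By Lemma~\ref{conf} we still have $\sigma(t)\in Z(\bar J_t)$. The complex blow-up now carries structures $J_t$ compatible with forms in the class $u_s$, for small $s$ \cite[Section 7.1]{MS1}.

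Suppose that a root $A$ with $u\cdot A=0$ is represented by a stable $J_t$-curve. Then $u_s\cdot A>0$, so $A$ is critical. The curve meets every exceptional sphere $V_j$, $j>m$, with $A\cdot V_j=1$. In Case~II its image in $\X_2$ is thus a curve in the class of $\Sigma$ through a point of $\sigma(t)$. In Case~III its image is a fibre through two of these points. Both contradict $\sigma(t)\in Z(\bar J_t)$.
\end{proof}

\begin{lemma}\label{meaning}
Let $T=S^2$ and let $P$ be the blow-up of $Q$ along any disjoint sections $\sigma_{m+1},\dots,\sigma_n$, with quadratic form $q$. Then $y_{ij}=0$ for $m<i<j$. In Case~II,
\[
q(L-V_1-V_2-V_j)=\mathbf\Sigma\cdot\sigma_j,
\]
where $\mathbf\Sigma\subset Q$ is the union of the spheres $\Sigma$. In Case~III, $q(L-V_1-V_i-V_j)=b_i+b_j$, and this is the intersection number of the images of $\sigma_i$ and $\sigma_j$ in $R$.
\end{lemma}

\begin{proof}
The first claim is clear. The submanifold $\mathbf\Sigma$ is the exceptional divisor of a blow-up along a section. So $\beta(\mathbf\Sigma,\mathbf\Sigma)=0$, by the proof of Lemma~\ref{coordinates}. This forces
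\[
\mathbf\Sigma=\ell-v_1-v_2+(x_1+x_2-y_{12})f,
\]
and the second claim follows from \eqref{formula}. The third follows from \eqref{base}, since two sections $s,s'$ of $R$ satisfy $(s-s')^2=0$.
\end{proof}

\subsection{The inductive step}
We can now finish the proof of Theorem~\ref{mainA}.

\begin{proof}
\emph{The image lies in $\Lambda(u)$.} Let $P\to S^2$ be the fibration of a loop $\gamma$, with fibrewise forms $\om_t$. By Theorem~\ref{curves}(a), the classes $V_{m+1},\dots,V_n$ are represented by disjoint smooth families of symplectic spheres. Blowing them down gives a fibration $Q$ with fibre $(\X_m,\bar u)$. It contains $r$ disjoint families of balls of capacity slightly greater than $\delta_n$, parametrized up to $U(2)$. Let $\sigma=(\sigma_{m+1},\dots,\sigma_n)$ be their centres, and choose a compatible family $\bar J_t$ that is standard on the balls. Then $P$ is the complex blow-up of $Q$ along $\sigma$, and the induced structures $J_t$ are compatible with $\om_t$ \cite[Section 7.1]{MS1}.

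We have $\sigma(t)\in Z(\bar J_t)$, since otherwise the proper transform of $\Sigma$ or of a fibre would have nonpositive area. By Lemma~\ref{meaning} and the induction hypothesis, $q_\gamma\in\Lambda(u)$.

\emph{Injectivity.} Suppose that $q_\gamma=0$. Then $Q$ is trivial, by induction if $m\geq1$, and because $x_1\in\Z$ if $m=0$. In a trivialization, $\ell,v_1,\dots,v_m$ are the pull-backs of $L,V_1,\dots,V_m$, since each is the unique extension $a$ with $\beta(a,a)=0$. These classes vanish on every $\sigma_j$ with $j>m$. Hence $\sigma\colon S^2\to(\X_m)^r$ is null-homologous.

Extend $Q$ trivially over $D^3$, and extend the family $\bar J_t$. By Lemma~\ref{conf}, $\sigma$ extends to a section of the spaces $Z(\bar J_t)$ over $D^3$. Lemma~\ref{blowup} extends $(P,J_t)$ over $D^3$, and Proposition~\ref{taming} gives forms $\tau_t$ in the class $u$ that tame a small perturbation $J'_t$. Taming is an open condition, so over $S^2$ the forms $\om_t$ also tame $J'_t$. The segment from $\om_t$ to $\tau_t$ therefore consists of symplectic forms in the class $u$. Thus $P$ is isomorphic to a symplectic fibration that extends over $D^3$, and $\gamma$ is trivial.

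\emph{Surjectivity.} Let $(x,y)\in\Lambda(u)$. If $m\geq1$, choose by induction a fibration $Q$ that realizes the coordinates with indices at most $m$. If $m=0$, choose $Q$ according to $x_1$ modulo $\Z$. Fix a compatible family $\bar J_t$. The homology classes of sections of $Q$ form a torsor under $H_2(\X_m;\Z)$. So by \eqref{lattice} there are sections $\sigma_j$, $j>m$, with $\ell(\sigma_j)=x_j$ and $v_i(\sigma_j)=y_{ij}$ for $i\leq m$. Generically they are disjoint. We claim that they can be replaced by homologous sections with $\sigma(t)\in Z(\bar J_t)$. In Case~I there is nothing to do.

In Case~II, Lemma~\ref{meaning} gives $\mathbf\Sigma\cdot\sigma_j=0$. The bundle $Q\setminus\mathbf\Sigma\to S^2$ has simply connected fibre, and the $\pi_2$ of the fibre is the orthogonal complement of $[\Sigma]$. So this bundle has a section in the class of each $\sigma_j$, and generically these sections are disjoint.

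In Case~III we have $b_i+b_j=0$ for $1<i<j$. If $r\geq3$, all $b_j$ vanish. Then $R$ is trivial, and we take $r$ distinct constant sections of $R$. If $r=2$, we take the image of $\sigma_2$ and its antipodal section, which have squares $2b_2$ and $-2b_2=2b_3$. In both cases we get disjoint sections of $R$ homologous to the images of the $\sigma_j$. Lift them to $Q$. The class of a lift can be changed by any multiple of $L-V_1$, so we can make it equal to $[\sigma_j]$. This proves the claim.

By Lemma~\ref{blowup} and Proposition~\ref{taming}, the blow-up of $Q$ along $\sigma$ is a symplectic fibration in the class $u$. Its coordinates are $(x,y)$, and by Theorem~\ref{cone}(a) it comes from a loop in $\Symp(\X_n,\om)$.
\end{proof}

\section{Generators given by circle actions}\label{generators}

From now on we identify the fundamental group with $\Lambda(u)$. To compute $\Gamma(\om)$ it suffices to consider effective actions, up to inversion.

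\subsection{Small blow-ups and equal blow-ups of \texorpdfstring{$\CP^2$}{CP2}}

\begin{proof}[Proof of Theorem~\ref{mainD}]
(a) The lattice $\Lambda(u)$ is defined by $y_{ij}=0$ whenever $\delta_i=\delta_j$. It is generated by $h_\emptyset$, the $h_i$, and the $h_{ij}$ with $\delta_i>\delta_j$. All these actions exist, by \eqref{exists}.

(b) Now $\Lambda(u)=\{y=0\}\cong\Z^n$. This group is generated by $h_\emptyset,h_1,\dots,h_n$, subject to the single relation
\[
h_1+\dots+h_n=(n-3)h_\emptyset .
\]
Given a circle action, contract all the $V_i$, using Theorem~\ref{curves}(a). We get an action on $\CP^2$ with at least four fixed points. It must fix a line and one further point, so the original action is $h_\emptyset$ or some $h_i$. By \eqref{exists}, $h_\emptyset$ exists if and only if $n\delta<1$, and $h_i$ exists if and only if $(n-1)\delta<1$. The result follows.
\end{proof}

\subsection{The manifolds \texorpdfstring{$M^k_{\mu,1/2}$}{with capacities 1/2}}
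Put $F=L-V_1$, $B=L-V_2$, $E_1=L-V_1-V_2$, and $E_i=V_{i+1}$ for $i\geq2$. For $c\leq\frac12$, this identifies $M^k_{\mu,c}$ with $\X_{k+1}$ in the reduced class
\begin{equation}\label{product}
(\mu+1-c;\ \mu-c,\ 1-c,\ c,\dots,c).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainC}]
We have $c_1\cdot u=2\mu+2-\frac k2>0$ and $\delta_1>\delta_2$, so Theorem~\ref{mainA} applies. By \eqref{base}, and since $k\geq3$, the lattice $\Lambda(u)$ is defined by $y_{ij}=0$ and $b_j=0$ for $i,j\geq2$. Introduce the coordinates
\[
a=\tfrac32x_1,\qquad\eta_j=3x_j-y_{1j}=2y_{1j}-a\quad(2\leq j\leq k+1).
\]
Since $x_j-x_1=y_{1j}-a$, condition \eqref{lattice} gives
\[
\Lambda(u)=\{(a,\eta)\in\Z\times\Z^k:\ \eta_j\equiv a\bmod2\text{ for all }j\}\cong\Z^{k+1}.
\]
Define $\theta=2a+\sum\eta_j$ on this lattice.

Consider a circle action, presented on $\F_d$ as in Section~\ref{kahler}. The classes $V_2,\dots,V_{k+1}$ are $(-1)$-curves of area $\frac12$. By \eqref{fibre}, the points $p_j$ lie on distinct fibres. There are at least three of them, so the action on the base is trivial. The action therefore rotates the fibres and fixes two disjoint sections $C$ and $C'$, with normal weights $1$ and $-1$. Write $[C]=V_1+eF$, so that $C^2=2e-1$, and let $I=\{j:p_j\in C\}$.

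Let $\mathbf C,\mathbf C'\subset P_1$ be the corresponding divisors. Then $c_1^v(P_1)=\mathbf C+\mathbf C'+2g$, and the normal bundle of $\mathbf C$ has Chern class $f+(2e-1)g$. Hence $\mathbf C^3=4e-2$ and $\mathbf C^2g=1$, which gives $\beta(\mathbf C-eg,\mathbf C-eg)=2e$. Since $\beta(v_1,v_1)=0$, it follows that $v_1=\mathbf C-eg-ef$. So $y_{1j}=1-e$ for $j\in I$, and $y_{1j}=-e$ otherwise. Also $\eta_j$ is the value of $c_1^v(P_1)$ on $\sigma_j$. We obtain
\[
\eta_j=1\ \ (j\in I),\qquad\eta_j=-1\ \ (j\notin I),\qquad a=1-2e .
\]

The proper transforms of $C$ and $C'$ have areas $\mu-(k+\theta)/4$ and $\mu-(k-\theta)/4$. All other negative curves are exceptional. Every choice of $e\in\Z$ and $I$ defines such a surface. By Section~\ref{kahler}, the effective circle actions represent exactly the vectors
\begin{equation}\label{list}
(a,\eta)\quad\text{with}\quad a\text{ odd},\quad\eta\in\{\pm1\}^k,\quad k+|\theta|<4\mu .
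\end{equation}

In \eqref{list}, $\theta$ takes every value congruent to $k$ modulo $2$ that the inequality allows. For a fixed such value, $\eta$ runs through all sign vectors for which $|I|$ has a prescribed parity. As $k\geq3$, the differences of these sign vectors generate $\{2\xi:\xi\in\Z^k,\ \sum\xi_j\text{ even}\}$. So the differences of the actions with a fixed $\theta$ generate
\[
\Lambda'=\{(a,\eta)\in\Lambda(u):\ \theta=0,\ a\text{ even}\}.
\]

If $\mu\leq\frac12\lceil\frac k2\rceil$, the list \eqref{list} is empty. Assume that $\mu$ is larger. If $k$ is odd, then $\theta\equiv a$ modulo $2$, so $\ker\theta=\Lambda'$. There is an action with $\theta=1$, and thus $\Gamma(\om)=0$.

If $k$ is even, then $\theta(\Lambda(u))=2\Z$. The actions with $\theta=0$ have odd $a$, so they generate $\ker\theta$. They are the only actions if $\mu\leq\frac k4+\frac12$, and then $\Gamma(\om)\cong\Z$. Otherwise there is also an action with $\theta=2$, and $\Gamma(\om)=0$.
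\end{proof}

\subsection{All symplectic forms on \texorpdfstring{$\X_5$}{X5}}
Let $n=5$ and put $T_i=\frac12c_1-(L-V_i)$. These rational classes are orthogonal to $c_1$ and to each other, and have square $-1$. For $\{i,j,k,l,m\}=\{1,\dots,5\}$ we have
\[
T_i-T_j=V_i-V_j,\qquad T_i+T_j=L-V_k-V_l-V_m .
\]
The roots are the classes $\pm T_i\pm T_j$. The group $W$ acts on the $T_i$ by permutations combined with an even number of sign changes. For a reduced class $u$, the areas
\[
t_i=u\cdot T_i=\delta_i+\tfrac12\Big(\nu-\sum\delta_j\Big)
\quad\text{satisfy}\quad t_1\geq t_2\geq t_3\geq t_4\geq|t_5| .
\]
For $q\in\Lambda_5$ define $w_i=2q(T_i)$. Write $X=\sum x_i$, $Y=\sum_{i<j}y_{ij}$ and $Y_i=\sum_{j\neq i}y_{ij}$. Formula \eqref{formula} and the parallelogram law give
\begin{equation}\label{w}
w_i=\tfrac12(X-Y)-x_i+Y_i,\qquad w_i+w_j=y_{ij}+q(T_i+T_j).
\end{equation}
Let $e_1,\dots,e_5$ be the standard basis of $\Z^5$, and set
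\[
D=\Z^5\cup(\Z+\tfrac12)^5,\qquad
D(u)=\{w\in D:\ w_i+w_j=0\text{ whenever }i\neq j\text{ and }t_i=t_j=0\}.
\]
From \eqref{w} we find
\begin{equation}\label{wh}
w(h_\emptyset)=-\tfrac12(1,1,1,1,1),\qquad w(h_i)=-e_i,\qquad w(h_{ij})=0 .
\end{equation}

\begin{lemma}\label{reduction}
The group $\Gamma(\om)$ is the quotient of $D(u)$ by the subgroup generated by the vectors $w$ of circle actions.
\end{lemma}

\begin{proof}
By \eqref{wh}, the map $(y,w)$ sends $\Lambda_5$ onto $\Z^{10}\oplus D$. Both groups are free of rank $15$, so it is an isomorphism. By \eqref{w}, $\Lambda(u)$ is defined by $y_{ij}=0$ when $t_i=t_j$, and $y_{ij}=w_i+w_j$ when $t_i=-t_j$. Hence $w$ maps $\Lambda(u)$ onto $D(u)$, and the kernel is generated by the $h_{ij}$ with $|t_i|\neq|t_j|$. These actions exist, because for $i<j$ condition \eqref{exists} reads $t_i>|t_j|$.
\end{proof}

A vector $s\in\{\pm\frac12\}^5$ divides the indices into two groups, according to sign. Call $s$ \emph{admissible} if, within each group, every nonzero value of $|t_i|$ occurs at most twice and the value zero occurs at most once.

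\begin{lemma}\label{conic}
Every admissible vector is the vector $w$ of a circle action.
\end{lemma}

\begin{proof}
Choose signs $\epsilon_i$ so that the numbers $\epsilon_it_i$ are distinct within each group. One group has odd size. Reversing its signs if necessary, we may assume that $\prod\epsilon_i=1$. A change of basis by $W$ only permutes the $w_i$, since $q(-T_i)=q(T_i)$. By Theorem~\ref{cone}, we may therefore replace $u$ by a class in $\Cc_5$, not necessarily reduced, for which the $\delta_i$ are strictly decreasing within each group.

Let the circle act on $\CP^2$ preserving a smooth conic. There are two fixed points $o_\pm$ on the conic, with weights $\pm(1,2)$, the first weight being tangent to the conic. For $j=1,\dots,5$, blow up the point of the proper transform of the conic that lies over $o_+$ or $o_-$, according to the sign of $s_j$.

The final transform $C$ of the conic is exceptional, and $c_1=C+L$. Any other irreducible curve $C'$ that is not contracted in $\CP^2$ has $c_1\cdot C'>0$, so it is exceptional if its square is negative. The contracted curves are exceptional, or lie in classes $V_i-V_j$ with $i<j$ in the same group. So $u$ is a K\"ahler class.

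Let the groups have sizes $n_+$ and $n_-$. Then $x_j=2s_j$. Also $y_{ij}=2s_j$ if $i$ and $j$ are in the same group, and $y_{ij}=0$ otherwise. Thus $X=n_+-n_-$ and $Y=\binom{n_+}2-\binom{n_-}2=2X$. If $s_i>0$, then \eqref{w} gives
\[
w_i=-\tfrac12(n_+-n_-)-1+(n_+-1)=\tfrac12 .
\]
In the same way $w_i=-\frac12$ if $s_i<0$.
\end{proof}

The next lemma provides most of the obstructions.

\begin{lemma}\label{balance}
Consider a circle action presented on $\F_d$ as in Section~\ref{kahler}. If no three of $p_2,\dots,p_5$ lie over the same point of the base of the ruling, then $w_2+w_3+w_4+w_5=0$.
\end{lemma}

\begin{proof}
By \eqref{w} and \eqref{base},
\[
(w_2+w_3)+(w_4+w_5)=y_{23}+q(L-V_1-V_4-V_5)+y_{45}+q(L-V_1-V_2-V_3)=\sum_{j=2}^5b_j .
\]
The number $2b_j$ is the weight of the action on the base at the image of $p_j$. If the action on the base is trivial, all $b_j$ vanish. Otherwise it has two fixed points, with opposite weights, and exactly two of the $p_j$ lie over each.
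\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
We use Lemma~\ref{reduction} and distinguish four cases. Outside Case~2 we take $\nu=1$.

\smallskip
\emph{Case 1: at most two $t_i$ vanish, and no value $|t_i|$ occurs four times.} Admissibility imposes at most two conditions. The vector $s$ must not be constant on a triple of indices with equal $|t_i|$, and $s_4=-s_5$ if $t_4=t_5=0$. For an index $i$ outside such a vanishing pair, there are two admissible vectors that differ only at $i$. (If $i$ belongs to the triple, give its other two members opposite signs.) Their difference is $\pm e_i$. If $t_4=t_5=0$, we obtain $e_4-e_5$ in the same way. Together with one admissible vector, these elements generate $D(u)$. So $\Gamma(\om)=0$.

\smallskip
\emph{Case 2: $t_3=t_4=t_5=0$.} Up to scaling, $u$ is the class \eqref{product} of $M^4_{\mu,c}$, and $(t_1,t_2)=(\mu-2c,1-2c)$. If $c=\frac12$ and $\mu=1$, then $D(u)=0$. If $c=\frac12$ and $\mu>1$, Theorem~\ref{mainC} applies and gives row (9).

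Let $c<\frac12$, so that $D(u)=\Z e_1\oplus\Z e_2$. By \eqref{exists}, $h_1$ exists if $\mu>3c$, and $h_2$ exists if $1>3c$. In view of \eqref{wh}, it remains to prove that every action has $w_2=0$ if $1\leq3c$, and $w_1=0$ if $\mu\leq3c$. This will give rows (7) and (8).

By Theorem~\ref{curves}(a), $E_1,\dots,E_4$ are disjoint $(-1)$-curves of area $c$. They lie in the fibres through $p_2,\dots,p_5$, respectively. If $1\leq3c$, then \eqref{fibre} and Lemma~\ref{balance} give $w_2=0$.

Suppose that $\mu\leq3c$, and contract $E_1,\dots,E_4$. We obtain $\F_{2d'}$, with a section of area $\mu-d'>0$. Since $\mu<\frac32$, we have $d'\leq1$. If $d'=0$, apply the previous argument to the second ruling, whose fibres have area $\mu$. This exchanges $V_1$ and $V_2$, and gives $w_1=0$.

If $d'=1$, none of the four points lies on the negative section, because $\mu-1<c$. Assume that the action on the base is nontrivial. By \eqref{fibre}, each of the two invariant fibres then contains two of the points. Each has three fixed points, so it is fixed pointwise. Both weights of the normal bundle of the negative section vanish, which is impossible for a bundle of degree $-2$. Hence the action rotates the fibres, and all four points lie on the fixed section in the class $B+F$. This is the action $h_{12}$, which has $w=0$.

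\smallskip
\emph{Case 3: all $|t_i|$ are equal and nonzero.} If $t_5=t_4$, then $\delta_1=\dots=\delta_5<\frac13$. Theorem~\ref{mainD} applies and gives rows (1) and (2). If $t_5=-t_4$, we are in row (3). Contracting $V_5$ and then $V_1,\dots,V_4$ would turn a circle action into an action on $\CP^2$ that fixes four distinct points. No three of them are collinear, since $3\delta_1=1$. So there is no nontrivial action, and $\Gamma(\om)=D\cong\Z^5$.

\smallskip
\emph{Case 4: exactly four of the $|t_i|$ are equal and nonzero.} Here $D(u)=D$. Let $\phi\colon D\to\Z$ be the sum of the four corresponding coordinates. The admissible vectors are those with $\phi(s)=0$, and they generate $\ker\phi$. So $\Gamma(\om)=0$ if some action has $\phi=\pm1$, and $\Gamma(\om)\cong\Z$ if $\phi$ vanishes on all actions. There are three possibilities.

(a) $t_1>t_2=t_3=t_4=-t_5$. This is row (6). After contracting $V_5$, the classes $V_2,V_3,V_4$ are $(-1)$-curves whose area is half that of a fibre. By \eqref{fibre}, they lie in distinct fibres. Lemma~\ref{balance} gives $\phi=0$.

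(b) $t_1>t_2=\dots=t_5$. Then $\delta_1>\delta_2=\dots=\delta_5$ and $\delta_1+2\delta_2<1$. If $\delta_1+3\delta_2<1$, the action $h_5$ exists and has $\phi=-1$. Otherwise, by \eqref{fibre}, no fibre contains three of the curves $V_2,\dots,V_5$, and Lemma~\ref{balance} gives $\phi=0$. This is row (5).

(c) $t_1=\dots=t_4>|t_5|$. Then $\frac13>\delta_1=\dots=\delta_4>\delta_5$. If $3\delta_1+\delta_5<1$, the action $h_1$ exists and has $\phi=-1$. Suppose that $3\delta_1+\delta_5\geq1$, and consider any action. Contract $V_5$. Since $4\delta_1>1$, the proof of Theorem~\ref{mainD}(b) shows that we obtain an action $h_i$ on $\X_4$. Thus $x_1+\dots+x_4=-\frac13$ and $Y=Y_5$, and \eqref{w} gives
\[
\phi=X+x_5-Y=2x_5-Y-\tfrac13 .
\]
The fixed point $p_5$ does not lie on the transform of the fixed line, which has area $1-3\delta_1\leq\delta_5$. So either it lies on $V_i$, and $(x_5,Y)=(\frac23,1)$, or it is the isolated fixed point on some other $V_j$, and $(x_5,Y)=(-\frac13,-1)$. In both cases $\phi=0$. This is row (4), and the proof is complete.
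\end{proof}

\section{Further questions}\label{further}

Theorem~\ref{mainA} leaves out two kinds of forms. For positive forms of type $\mathbb E$, the induction of Section~\ref{group} ends at a monotone form on $\X_6$, $\X_7$ or $\X_8$. There $\Lambda(u)=0$, so the missing ingredient is an answer to the following question.

\begin{question}
Is $\pi_1(\Symp(\X_n,\om))$ trivial for the monotone forms with $n=6,7,8$?
\end{question}

For forms that are not positive, $q_\gamma$ is still defined. However, such a class is not a positive combination of elements of $\Ss$, and our inflation argument does not apply.

Concerning circle actions, Theorem~\ref{mainB} shows that $\Gamma(\om)=0$ whenever $(\X_5,\om)$ contains no Lagrangian sphere. We do not know for which $n>5$ this remains true. For positive forms, Theorem~\ref{mainA} reduces the problem to a computation with the weights of $\C^*$-surfaces.

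\appendix
\section{Proof of Proposition~\ref{taming}}\label{appendix}

The first lemma is a variant of results of Friedman--Morgan \cite{FM} and Li--Zhang \cite{LZ}; see also \cite[Section 2]{LLW2}. We include a proof of the version we need. Throughout, $n\geq2$.

\begin{lemma}\label{combination}
Every positive class in $\Cc_n$ is a finite combination of classes in $\Ss$ with positive coefficients.
\end{lemma}

\begin{proof}
The positive classes in $\Cc_n$ form an open $W$-invariant set $\Cc^+$. A convex set and its closure have the same interior, so it suffices to show that $\Cc^+$ lies in the closed convex cone generated by $\Ss$. The dual of this cone contains the open set $\Cc_n$, by the light cone lemma, so its rational points are dense in it. We must therefore prove that $u\cdot N\geq0$ for all $u\in\Cc^+$, whenever $N=a_0L-\sum a_iV_i$ is an integral class that is nonnegative on $\Ss$.

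Move $N$ by $W$ so that the nonnegative integer $a_0$ is minimal and $a_1\geq\dots\geq a_n$. Then $a_0\geq a_1$. If $n\geq3$, minimality under the reflection in $\alpha_0$ gives $a_0\geq a_1+a_2+a_3$. Let $N'$ be obtained from $N$ by replacing the negative $a_i$ with zero, so that $u\cdot N\geq u\cdot N'$. If $n\geq3$ and $a_3\geq0$, then $N'$ is a nonnegative combination of $L$, $L-V_1$, $2L-V_1-V_2$ and the classes $c_1+V_{j+1}+\dots+V_n$ with $3\leq j\leq n$. Otherwise it is a nonnegative combination of $L$, $L-V_1$ and $L-V_1-V_2$. Every $u\in\Cc^+$ is positive on all these classes.
\end{proof}

\begin{lemma}\label{single}
Let $u\in\Cc_n$ be positive, and let $J$ be compatible with a reduced form in a class $u'$. Assume that the simple $J$-spheres of negative square are exceptional, apart from at most one embedded $(-2)$-sphere, whose class $A$ satisfies $u\cdot A>0$. Then $J$ is compatible with a form in the class $u$.
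\end{lemma}

\begin{proof}
For small $\varepsilon>0$, Lemma~\ref{combination} gives $u-\varepsilon u'=\sum a_iS_i$ with $a_i>0$ and $S_i\in\Ss$. If $A$ exists and $S_i\cdot A<0$, replace $S_i$ by its reflection $S_i+(S_i\cdot A)A$. This class lies in $\Ss$, because $A$ is a root. We obtain
\[
u=\varepsilon u'+\sum a_iS_i+tA,\qquad S_i\cdot A\geq0,\quad t\geq0,
\]
where the last term is absent if there is no $(-2)$-sphere.

Each $S_i$ is represented by a stable $J$-curve of genus zero. An irreducible curve on which $S_i$ is negative would be a component of this stable curve, of negative square. It would thus be exceptional or lie in the class $A$, and $S_i$ is nonnegative on such classes. By Theorem~\ref{curves}(b), each $S_i$ is represented by an embedded $J$-sphere.

Theorem~\ref{curves}(c) now gives a compatible form in the class $u-tA$. Since $(u-tA)\cdot A=u\cdot A+2t>2t$, a last inflation along $A$ reaches $u$.
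\end{proof}

\begin{proof}[Proof of Proposition~\ref{taming}]
The space $u^\perp$ is negative definite, so it contains finitely many roots. By Gromov compactness, none of them is represented by a stable curve of genus zero for any family close to $J_t$.

Let $J'_t$ be a small generic perturbation, compatible with the given forms. Simple spheres in a class $A$ have index $2c_1\cdot A-2$, and $\dim T\leq3$. By parametric transversality \cite{MS2}, no $J'_t$ has a simple sphere with negative Chern number, and no $J'_t$ has two distinct simple spheres with Chern number zero. By adjunction, the simple $J'_t$-spheres of negative square are then exceptional, apart from at most one embedded $(-2)$-sphere.

The class $A$ of such a sphere is a root with $u'\cdot A>0$. As $u'$ is reduced, $A$ is a nonnegative combination of simple roots. As $u$ is reduced, $u\cdot A\geq0$, and equality was excluded above. By Lemma~\ref{single}, each $J'_t$ is compatible with a form in the class $u$. In a local trivialization of $P$, this form tames the structures on the nearby fibres. The closed forms in the class $u$ that tame a given structure form a convex set, so a partition of unity on $T$ gives the required family.
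\end{proof}

\end{document}
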